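\documentclass[10pt, a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\title{Modularity of Tate--Shafarevich classes with one auxiliary prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
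\newcommand{\cW}{\mathcal{W}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\inv}{\mathrm{inv}}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
Let $E/\Q$ be an optimal elliptic curve of conductor $N$ and of any rank. Let $c$ be a Tate--Shafarevich class of $E$ whose order is prime to $6N$ and to the non-surjective primes of $E$. We prove that $c$ is visible in the Jacobian $J_0(N\ell_1\ell_2)$ for suitable primes $\ell_1,\ell_2$. If the relevant primary parts of the Tate--Shafarevich group are finite, then $c$ is visible in $J_0(N\ell)$ for a set of primes $\ell$ of positive density, and in general no smaller number of auxiliary primes is possible. The main tool is a first order deformation of $E[p^n]$ whose Cassels--Tate pairing can be prescribed.
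\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $E/\Q$ be an elliptic curve of conductor $N$, attached to a newform $f=\sum a_nq^n$, and let $K$ be a number field. Following Cremona--Mazur \cite{cm00}, a class $c\in\Sh(E/K)$ is \emph{visible} in an abelian variety $A$, via an embedding $\iota:E\to A$, if $\iota(c)=0$ in $H^1(K,A)$. We assume that $E$ is optimal, so that it is a subvariety of $J_0(N)$. The classes visible in $J_0(N)$ are killed by the modular degree of $E$, so one has to raise the level in order to see the others. This note determines, for most classes, how many new primes the level needs.

\subsection{Modularity of Tate--Shafarevich classes}
Agashe--Stein \cite[\S 4.2]{as02} and Jetchev--Stein \cite{js07} found examples of classes which are invisible in $J_0(N)$ and become visible in $J_0(N\ell)$ for a prime $\ell$. This led to the conjecture \cite[Conjecture 7.1.1]{js07} that every class is visible in a quotient of some $J_0(M)$.

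Tamiozzo \cite[Theorem 4.1.1, Corollary 4.1.2]{tam} proved the conjecture for classes of prime order $p>3$. He assumes that $N$ is squarefree and prime to $p$, that the Galois representation on $E[p]$ is surjective, and that it satisfies certain ramification conditions. Using the Kolyvagin system of Bertolini--Darmon \cite{bd05} over an imaginary quadratic field $K$, he shows that $\Sh(E/K)[p]$ is visible in a quotient of $J_0(N\ell_1\cdots\ell_s)$, where $s=\dim\Sel(K,E[p])$.

Three questions are left open in \cite[\S 3.3, Remark 4.2.6]{tam}, the first two going back to \cite{js07}. How small can the level be? Which classes are visible in the Jacobians themselves, via degeneracy maps? Can $s$, which grows with the rank of $E(K)$, be replaced by a function of $\dim\Sh(E/K)[p]$?

\subsection{One auxiliary prime}
Let us call a prime $p$ \emph{suitable} if $p\nmid 6N$ and $\Gal(\bar\Q/\Q)\to\mathrm{Aut}(E[p])$ is surjective. If $E$ has no complex multiplication, almost all primes are suitable.

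\begin{thm}\label{thmA}
Let $E/\Q$ be an optimal elliptic curve of conductor $N$. Let $c\in\Sh(E/\Q)$ be a class whose order is divisible only by suitable primes.
\begin{enumerate}
\item Assume that $\Sh(E/\Q)[p^\infty]$ is finite for every $p$ dividing the order of $c$. Then $c$ is visible in $J_0(N\ell)$ for all $\ell$ in a set of primes of positive density.
\item Without any finiteness assumption, $c$ is visible in $J_0(N\ell_1\ell_2)$ for infinitely many pairs of distinct primes $\ell_1,\ell_2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thmB}
Let $E$ be as above and let $p$ be a suitable prime. Let $K$ be either $\Q$ or a quadratic field of discriminant prime to $Np$, and let $d=\dim\Sh(E/K)[p]$. For every $k\geq1$ there are distinct primes $\ell_1,\dots,\ell_d$ and an embedding $E\to J_0(N\ell_1\cdots\ell_d)$, defined over $\Q$, via which all of $\Sh(E/K)[p^k]$ is visible.
\end{thm}

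\subsubsection{} All the embeddings are linear combinations of degeneracy maps. The number of primes in Theorem \ref{thmA} depends neither on the rank of $E$ nor on the size of $\Sh(E/\Q)$, and in part (1) it is optimal (see \S\ref{example}). The hypothesis of part (1) is conjectured to hold always, and it is known when $E$ has analytic rank at most one.

Theorem \ref{thmB} answers the third question above. It also contains the main theorem of \cite{tam}, with no condition on $N$ or on the ramification of $E[p]$. Indeed, a curve isogenous to $E$ has the form $E/C$ with $|C|$ prime to $p$, and an embedding $\iota:E\to J$ induces an embedding $E/C\to J/\iota(C)$.

We prove nothing at primes which are not suitable. We also do not know whether one prime always suffices if $\Sh(E/\Q)[p^\infty]$ is infinite, or whether $d$ can be replaced by an absolute constant in Theorem \ref{thmB}.

\subsection{The argument}
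Raising the level at one prime changes the dimension of the mod $p$ Selmer group by at most one, which is why $s$ primes appear in \cite{tam}. We let the mod $p$ Selmer group remain large, and only control Selmer groups in characteristic zero.

For well chosen $\ell$, the Jacobian $J_0(N\ell)$ contains an extension of $E[p^n]$ by itself which is ramified at $\ell$. The obstruction to lifting Selmer classes to this extension is a pairing, which we prescribe by choosing the Frobenius element at $\ell$. One part of the pairing makes $c$ highly divisible in the Selmer group of $J_0(N\ell)$. Another part forces enough newforms of level $N\ell$ to have Selmer rank one. A converse to the theorem of Gross--Zagier and Kolyvagin then supplies the rational points which account for $c$.

\subsubsection{} Several ideas come from earlier work. Deformations ramified at one auxiliary prime are central to Ramakrishna's method \cite{ram02}. Controlling Cassels--Tate pairings by Frobenius elements in fields cut out by trivializations of cup products is an idea going back to R\'edei; for quadratic twists see Smith \cite{smi16} and Morgan \cite{mor23}. A similar choice of Frobenius elements, for twists by ring class characters, prevents Selmer classes from deforming in \cite{oa26}, as explained in \cite[\S 1.2.2]{bt26}. We use no result of these papers.

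The deep results that we do use are Ihara's lemma, multiplicity one modulo $p$, the finiteness of adjoint Selmer groups, the $p$-parity theorem, and the converse theorem recalled in \S\ref{points}.

\subsection{Structure of the text}
Section \ref{sec-prime} is devoted to Galois cohomology and to the choice of $\ell$. In Section \ref{sec-jac} we find the resulting deformation inside $J_0(N\ell)$, and we give a criterion for Selmer classes of $J_0(N\ell)$ to come from points. In Section \ref{sec-vis} we prove Theorem \ref{mainthm}, which implies the two theorems above.

\section{Choosing the auxiliary prime}\label{sec-prime}

\subsection{Selmer groups and duality}

\subsubsection{Setting}\label{setting}
Fix $E$, a suitable prime $p$, and a character $\chi$ of order at most two whose conductor $D$ is prime to $Np$. Twists by $\chi$ are denoted by a superscript; they are only needed for Theorem \ref{thmB} with $K\neq\Q$. Let $S$ be the set of primes dividing $NDp$, and let $w$ be the root number of $E^\chi$. We write $G_F$ for the absolute Galois group of a field $F$, and $G_\Sigma$ for the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$. As $p$ is odd, the real place plays no role in what follows. Set
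\[
T=T_p(E^\chi),\qquad W=E^\chi[p^\infty],\qquad W_n=W[p^n]=T/p^nT .
\]
For a finite $p$-primary Galois module $M$ put $M^*=\Hom(M,\mu_{p^\infty})$. The Weil pairing $\langle\ ,\ \rangle$ identifies $W_n^*$ with $W_n$. Let $\g$ be the module of trace zero endomorphisms of $T$, and let $\g_n=\g/p^n\g$.

The action of $G_\Q$ on $T_p(E)$ is surjective by \cite[IV, \S 3.4]{ser68}, and it is unramified at the primes dividing $D$. Hence $\ker\chi$ surjects onto $\GL(T)$. We let $L_m$ be the field cut out by $W_m$ and $\chi$.

\begin{lem}\label{group}
Let $m\geq n\geq1$.
\begin{enumerate}
\item We have $H^1(\GL(W_n),\g_n)=0$. A class in $H^2(\Q,\g_n^*)$ which is locally trivial everywhere is zero.
\item For every finite subgroup $\cH\subset H^1(\Q,W_n)$, the evaluation map $G_{L_m}\to\Hom(\cH,W_n)$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For the first assertion it suffices to treat coefficients in $\g_1$. Let $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. On the kernel of reduction modulo $p$, a cocycle is an equivariant homomorphism, so it is determined by its value at $u^p$. This value is zero, because $1+u+\dots+u^{p-1}$ acts on $\g_1$ as $(u-1)^{p-1}=0$. So the cocycle is inflated from $\GL_2(\F_p)$. The group $H^1(\GL_2(\F_p),\g_1)$ embeds in the invariants of the diagonal torus on the line $H^1(\langle u\rangle,\g_1)$. These vanish, since $\mathrm{diag}(t,1)$ acts by $t^{-2}$ and $p>3$.

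By Chebotarev's theorem, it follows that an everywhere locally trivial class in $H^1(\Q,\g_n)$ is zero. Poitou--Tate duality gives the second assertion.

(2) The group $G_\Q$ spans $\mathrm{End}(W_n)$ and stabilizes the image. So the image is $\Hom(\cH/\cH',W_n)$ for a subgroup $\cH'$ which dies over $L_m$. A central element of $\Gal(L_m/\Q)$ acts on $W_n$ as $-1$. Hence $H^1(\Gal(L_m/\Q),W_n)=0$ and $\cH'=0$.
\end{proof}

\subsubsection{Selmer groups}\label{selmer}
A finite $p$-primary $G_{\Q_p}$-module is \emph{flat} if it extends to a finite flat group scheme over $\Z_p$. A class in its $H^1$ is flat if it comes from the fppf cohomology of this group scheme. We use the following standard facts, valid as $p>2$ (see \cite{ray74} and \cite[III, \S 1]{mil06}).
\begin{itemize}
\item Subquotients and duals of flat modules are flat, and flat classes are functorial.
\item For an inclusion $M'\subset M$ of flat modules, a class for $M'$ is flat if and only if its image for $M$ is. Flat classes for $M/M'$ lift to flat classes for $M$.
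\item The flat classes for $M$ and for $M^*$ are exact annihilators of each other.
\item For the $p^n$-torsion of an abelian variety with good reduction, the flat classes are the Kummer classes.
\end{itemize}

Let $\Sigma\supset S$ be a finite set of primes, and let $M$ be a finite $G_\Sigma$-module which is flat at $p$. We denote by $\Sel^\Sigma(M)\subset H^1(G_\Sigma,M)$ the group of classes which are flat at $p$. We denote by $\Sel_\Sigma(M)$ the subgroup of those which are also trivial at every $q\in\Sigma\smallsetminus\{p\}$. We extend $\Sel^\Sigma$ to unions of such modules by taking direct limits, and we abbreviate $S\cup\{\ell\}$ to $S\ell$.

If $A/\Q$ is an abelian variety with good reduction at $p$ and outside $\Sigma$, its usual $p^\infty$-Selmer group has finite index in $\Sel^\Sigma(A[p^\infty])$. Let
\[
\Delta\simeq(\Q_p/\Z_p)^r
\]
be the maximal divisible subgroup of $\Sel^S(W)$. Its image in $H^1(\Q,E^\chi)$ is the maximal divisible subgroup of $\Sh(E^\chi/\Q)[p^\infty]$. The $p$-parity theorem \cite[Theorem B]{nek13} gives $w=(-1)^r$.

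\subsubsection{The Cassels--Tate pairing}\label{ct}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of finite $G_\Sigma$-modules, flat at $p$. We call $a\in\Sel^\Sigma(M'')$ \emph{locally liftable} if it comes from $H^1(\Q_q,M)$ at every $q\in\Sigma\smallsetminus\{p\}$. Let $a$ be such a class and let $b\in\Sel_\Sigma(M'^*)$. Represent them by cocycles, and choose:
\begin{itemize}
\item a cochain $\tilde a:G_\Q\to M$ lifting $a$;
\item a $2$-cochain $\eta$ on $G_\Q$, with values in $\mu_{p^\infty}$, such that $d\eta=d\tilde a\cup b$;
\item for each prime $v$, a local $M$-valued cocycle $\hat a_v$ lifting $a$, which is flat if $v=p$ and unramified if $v\notin\Sigma$.
\end{itemize}
Then
\begin{equation}\label{ctformula}
\CT(a,b)=\sum_v\inv_v\big((\tilde a-\hat a_v)\cup b-\eta\big)\in\Q_p/\Z_p
\end{equation}
is bilinear and independent of the choices. Its left kernel is the image of $\Sel^\Sigma(M)$, and its right kernel is the image of $\Sel_\Sigma(M^*)$. This form of Poitou--Tate duality is a special case of \cite[Theorem 1.3]{ms21}.

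\subsection{A deformation with prescribed pairing}

\subsubsection{Admissible primes}\label{adm}
We call a prime $\ell\notin S$ \emph{admissible} if $\chi(\ell)=1$, $\ell^2\not\equiv1\pmod p$, and
\[
\nu(\ell)=v_p\big(a_\ell-w(\ell+1)\big)\geq1 .
\]
The number $\nu(\ell)$ is finite by Hasse's bound. For $n\leq\nu(\ell)$, Frobenius at $\ell$ acts on $W_n$ with eigenvalues $w\ell$ and $w$. If $w=-1$, this gives $H^1(\Q_\ell,W_n)=0$. If $w=1$, the subgroup $H^1_{ur}(\Q_\ell,W_n)$ and the quotient of $H^1(\Q_\ell,W_n)$ by it are cyclic of order $p^n$, and dual to each other.

By a \emph{Chebotarev set} we mean a set consisting of almost all the primes with a given Frobenius class in a finite Galois extension $F/\Q$ of the following kind: $F$ contains some $L_m$, and $\Gal(F/L_m)$ has a filtration by normal subgroups of $\Gal(F/\Q)$ with graded pieces isomorphic to $W_1$ or $\g_1^*$. A Chebotarev set has positive density.

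A cocycle $\gamma$ with values in $\g_m$ defines, for $n\leq m$, a Galois module $\tW_n=W_n\oplus\epsilon W_n$ over the dual numbers $(\Z/p^n\Z)[\epsilon]$, on which $\sigma$ acts as $(1+\epsilon\gamma(\sigma))\sigma$. It sits in an exact sequence
\begin{equation}\label{defseq}
0\to W_n\xrightarrow{\ \epsilon\ }\tW_n\to W_n\to0 .
\end{equation}
For linear forms $\lambda,\lambda'$ we write $(\lambda\wedge\lambda')(a,b)=\lambda(a)\lambda'(b)-\lambda'(a)\lambda(b)$.

\begin{prop}\label{choice}
Let $m\geq n\geq1$ and $\cH=\Sel^S(W_n)$. Let $\lambda,\lambda_i,\lambda_i'$ be finitely many homomorphisms $\cH\to\Z/p^n\Z$, with $\lambda=0$ if $w=-1$. Set $B=\sum_i\lambda_i\wedge\lambda'_i$.

There is a Chebotarev set of admissible primes $\ell$, with $\nu(\ell)\geq m$, for each of which there is a class $\gamma\in H^1(G_{S\ell},\g_m)$ of order $p^m$, trivial at the primes of $S$, with the following properties.
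\begin{enumerate}
\item For $a\in\cH$, we have $\lambda(a)=0$ if and only if $\loc_\ell(a)=0$, if and only if $a$ is locally liftable for \eqref{defseq} and $\Sigma=S\ell$.
\item For such $a$ and for $b\in\Sel_{S\ell}(W_n)$, the pairing attached to \eqref{defseq} is $\CT(a,b)=B(a,b)/p^n$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a basis $e_1,e_2$ of $T$ and a root of unity $\omega\in\Z_p^\times$ with $\omega^2\neq1$. Choose $\sigma_0\in\ker\chi$ acting on $T$ as $w\cdot\mathrm{diag}(\omega,1)$. Replacing $\sigma_0$ by its prime-to-$p$ part, we may assume that the closed subgroup $\langle\sigma_0\rangle$ has order prime to $p$. Represent each $a\in\cH$ by a cocycle which vanishes on $\langle\sigma_0\rangle$.

\textit{Step 1: cup products.} For $x,y\in W_n$, define $x\cdot y\in\g_n^*$ by $X\mapsto\langle Xx,y\rangle$. For $a\in\cH$ and $b\in\Sel_S(W_n)$ we obtain a class $a\cup b\in H^2(\Q,\g_n^*)$, and we claim that it is locally trivial. At the primes of $S\smallsetminus\{p\}$ the class $b$ is trivial, and outside $S$ both classes are unramified. The group $H^2(\Q_p,\g_n^*)$ is dual to $H^0(\Q_p,\g_n)$, and for $X$ in the latter group the flat classes $Xa$ and $b$ are orthogonal. This proves the claim.

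By Lemma \ref{group}(1) there is a cochain $\kappa=\kappa_{a,b}$ with $d\kappa=a\cup b$, that is,
\begin{equation}\label{kappa}
\kappa(\sigma\tau)=\kappa(\sigma)+\sigma\kappa(\tau)-a(\sigma)\cdot\sigma b(\tau).
\end{equation}
On $\langle\sigma_0\rangle$ it is a cocycle, so after subtracting a coboundary we may assume $\kappa(\sigma_0)=0$. Let $G_{a,b}\subset G_{L_m}$ be the subgroup where $a$ and $b$ vanish; it is normal in $G_\Q$. By \eqref{kappa}, the restriction of $\kappa$ to $G_{a,b}$ is a $G_\Q$-equivariant homomorphism, and $\kappa$ factors through the Galois group of the field $F_{a,b}$ cut out by its kernel.

Let $S'\supset S$ be a finite set outside which all the $F_{a,b}$ are unramified. Let $F$ be the compositum of the $F_{a,b}$ and of the extensions of $L_m$ cut out by the finitely many classes in $H^1(G_{S'},\g_m^*)$. This field is of the kind described in \S\ref{adm}.

\textit{Step 2: the Frobenius element.} By Lemma \ref{group}(2) there are $\sigma,\tau_i,\tau_i'\in G_{L_m}$ such that, for all $a\in\cH$,
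\[
a(\sigma)=\lambda(a)e_2,\qquad a(\tau_i)=\lambda_i(a)e_2,\qquad a(\tau_i')=\lambda_i'(a)e_2 .
\]
Let $\sigma_-\in G_\Q$ act on $T$ as $-1$; it acts trivially on $\g_m^*$. With $[x,y]=xyx^{-1}y^{-1}$, set
\[
\phi=[\sigma,\sigma_-]\cdot\prod_i[\tau_i,\tau_i']\cdot\sigma_0 .
\]
Let $\ell\notin S'$ be a prime whose arithmetic Frobenius in $F$ is $\phi$, for some choice of decomposition group. As $\phi$ and $\sigma_0$ agree on $L_m$, the prime $\ell$ is admissible and $\nu(\ell)\geq m$. We have $a(\phi)=2\lambda(a)e_2$, which gives the first equivalence in (1).

Suppose that $\lambda(a)=\lambda(b)=0$. Then $\sigma\in G_{a,b}$, so $\kappa([\sigma,\sigma_-])=(1-\sigma_-)\kappa(\sigma)=0$. By \eqref{kappa} we also have $\kappa([\tau_i,\tau_i'])=a(\tau_i')\cdot b(\tau_i)-a(\tau_i)\cdot b(\tau_i')$. Hence
\begin{equation}\label{kappaphi}
\kappa_{a,b}(\phi)=-B(a,b)\,e_2\cdot e_2 .
\end{equation}

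\textit{Step 3: the class $\gamma$.} A cocycle $h$ of $G_{S'}$ with values in $\g_m^*$ vanishes on the commutators appearing in $\phi$, since their entries act trivially on $\g_m^*$. So $h(\phi)=h(\sigma_0)$ lies in $(\sigma_0-1)\g_m^*$, which means that $\loc_\ell(h)=0$. By Poitou--Tate duality, the classes in $H^1(G_{S'\cup\{\ell\}},\g_m)$ which are trivial at $S'$ therefore surject onto $H^1(\Q_\ell,\g_m)/H^1_{ur}$.

Let $X_0\in\g$ send $e_2$ to $e_1$ and $e_1$ to $0$. Frobenius acts on the line spanned by $X_0$ in $\g_m$ by $\omega\equiv\ell$. So we can choose $\gamma$ trivial at $S'$, unramified outside $\ell$, and sending a generator of tame inertia at $\ell$ to $X_0$. This class has order $p^m$.

For an unramified local cocycle $h$ with values in $\g_n^*$, we have
\begin{equation}\label{tame}
\inv_\ell(\gamma\cup h)=\psi\big(h(\phi)(X_0)\big),
\end{equation}
where $\psi:\mu_{p^n}\to p^{-n}\Z/\Z$ is an isomorphism independent of $h$. Note that $(e_2\cdot e_2)(X_0)=\langle e_1,e_2\rangle$ generates $\mu_{p^n}$.

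The sequence \eqref{defseq} splits at the primes of $S$. In particular $\tW_n$ is flat at $p$, and the only obstruction to local liftability of $a$ is $\gamma\cup a\in H^2(\Q_\ell,W_n)$. If $\lambda(a)\neq0$, then $w=1$, and by \eqref{tame} this obstruction pairs non-trivially with $e_2\in H^0(\Q_\ell,W_n)$. This completes the proof of (1).

\textit{Step 4: the pairing.} In \eqref{ctformula}, take for $\tilde a$ the cochain $a$ with values in the first summand of $\tW_n$. Then $d\tilde a=\epsilon\,\gamma\cup a$, and we may take $\eta=-\gamma\cup\kappa$.

At $v\in S'$, write $\gamma=dX_v$ with $X_v\in\g_n$. The map $x\mapsto x-\epsilon X_vx$ is an equivariant splitting of \eqref{defseq}, so we may take $\hat a_v=a-\epsilon X_va$. The local term is the invariant of $X_v\cup d\kappa+dX_v\cup\kappa=d(X_v\cup\kappa)$, which is zero. At $v\notin S'\cup\{\ell\}$ all the cochains are unramified, and the local term is again zero.

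At $\ell$ the cocycles $a$ and $b$ vanish, so we may take $\hat a_\ell=0$. The local term is then $\inv_\ell(\gamma\cup\kappa)$. By \eqref{kappaphi} and \eqref{tame}, it equals $B(a,b)/p^n$ up to a unit independent of $a$ and $b$. Rescaling $\gamma$ gives (2).
\end{proof}

\section{Deformations and points on $J_0(N\ell)$}\label{sec-jac}

In this section $\ell$ is any admissible prime, $\nu=\nu(\ell)$ and $J=J_0(N\ell)$. From now on, \emph{bounded} means bounded in terms of $E$, $p$ and $\chi$ only.

\subsection{Level raising}

\subsubsection{Degeneracy maps}\label{ihara}
For a prime $q\nmid M$, let $\delta_1,\delta_q:J_0(M)\to J_0(Mq)$ be the pullbacks along $z\mapsto z$ and $z\mapsto qz$. By Ihara's lemma \cite[\S 4]{rib84}, the kernel of the map $(x,y)\mapsto\delta_1x+\delta_qy$ consists of the pairs $(x,-x)$ with $x$ in the Shimura subgroup of $J_0(M)$. This is a finite group on which $G_\Q$ acts through an abelian quotient.

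\subsubsection{The Hecke algebra}\label{hecke}
The polynomial $X^2-a_\ell X+\ell$ has a root $\alpha\in\Z_p$ with $v_p(\alpha-w)=\nu$, and this root is simple modulo $p$. The stabilization of $f$ with $U_\ell=\alpha$ defines a $\Z_p$-valued character $\pi$ of the full Hecke algebra of $J$. Let $\m$ be the kernel of $\pi$ modulo $p$, let $\T$ be the completion of the Hecke algebra at $\m$, and let $I=\ker(\pi:\T\to\Z_p)$. Set
\[
\cT=T_p(J^\chi)_\m,\qquad \cW=J^\chi[p^\infty]_\m .
\]
Since $p\nmid 2N\ell$ and $E[p]$ is irreducible, $\cT$ is free of rank two over $\T$, and $\T$ is Gorenstein \cite[Theorem 2.1 and its corollaries]{wil95}. So, with $\vee$ denoting the Pontryagin dual, for every ideal $\mathfrak a\subset\T$ we have
\begin{equation}\label{multone}
\cW[\mathfrak a]\simeq\cT\otimes_\T(\T/\mathfrak a)^\vee .
\end{equation}
In particular $\cW[I]\simeq W$, and all the simple Galois subquotients of $\cW$ are isomorphic to $W_1$. As $W_1$ has no invariants, \S\ref{selmer} shows that
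\[
\cS=\Sel^{S\ell}(\cW)\quad\text{satisfies}\quad\cS[\mathfrak a]=\Sel^{S\ell}(\cW[\mathfrak a]).
\]

The next lemma is a form of Ribet's level raising theorem \cite{rib84}.

\begin{lem}\label{ribet}
There is $\theta_\ell\in\Z_p$ such that $\delta_1+\theta_\ell\delta_\ell$ induces an isomorphism $W\to\cW[I]$. Moreover, $\pi(\Ann_\T I)\subset p^\nu\Z_p$.
\end{lem}

\begin{proof}
The twist by $\chi$ plays no role here. By \S\ref{ihara}, the map $j=\delta_1-w\delta_\ell$ is injective on $E[p^\nu]$. The composite of $J_0(N)^2\to J$ with its dual has matrix $\left(\begin{smallmatrix}\ell+1&T_\ell\\T_\ell&\ell+1\end{smallmatrix}\right)$, so $j(E[p^\nu])$ lies in the kernel of $J\to J_0(N)^2$. The component group of this kernel is dual to the Shimura subgroup. Hence $j(E[p^\nu])$ lies in the identity component $J^{\rm new}$.

On $J^{\rm new}$, the operator $-U_\ell$ is the Atkin--Lehner involution at $\ell$, which exchanges $\delta_1$ and $\delta_\ell$. So $U_\ell$ acts on $j(E[p^\nu])$ as $w$, and the Hecke algebra acts there through $\pi$. Since $f$ is not new at $\ell$, the ideal $\Ann_\T I$ kills $J^{\rm new}[p^\infty]_\m$. This gives the second assertion.

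An isomorphism $W\to\cW[I]$ comes from a Galois equivariant map $T_p(E)\to T_p(J)$. Such a map is a $\Q_p$-linear combination of $\delta_1$ and $\delta_\ell$, and its coefficients lie in $\Z_p$ by \S\ref{ihara}. On $E[p]$ it is a non-zero multiple of $j$, so the coefficient of $\delta_1$ is a unit.
\end{proof}

We use this isomorphism to regard $W$ as a submodule of $\cW$, and $\Delta$ as a subgroup of $\cS$.

\subsection{Modularity of first order deformations}

The algebra $\T[1/p]$ is a product of local factors, each belonging to a newform of level dividing $N\ell$. The factor corresponding to $\pi$ is $\Q_p$.

\begin{lem}\label{test}
There is $t\in\T$ such that $\pi(t)$ has bounded valuation and the following holds. Every local factor of $\T[1/p]$, other than $\pi$, in which $t\neq0$ is a field, and belongs to a newform $g$ of level exactly $N\ell$ such that $g\otimes\chi$ has root number $-1$. Furthermore, $U_q=0$ in $\T$ if $q^2\mid N$.
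\end{lem}

\begin{proof}
Suppose that $q^2\mid N$. As $p>3$, inertia at $q$ has no invariants on $E[p]$. So every lift of $E[p]$ has the same conductor at $q$ as $E$. All the forms contributing to $\T$ are therefore new at $q$, and $U_q=0$. The Atkin--Lehner involution at $q$ is then a $\T[G_\Q]$-linear involution of $\cT$, so it equals $\pm1$.

Let $\mathrm{tr}(\sigma)\in\T$ be the trace of $\sigma\in G_\Q$ on $\cT$. We define $t$ as the product of the following elements, in which all choices are made independently of $\ell$.
\begin{itemize}
\item For each $q\,\|\,N$, the element $\mathrm{tr}(\sigma\tau)-\mathrm{tr}(\sigma)$. Here $\tau$ lies in an inertia group at $q$, and $\sigma\tau$ and $\sigma$ have different traces on $T$. Such elements exist because $T$ is ramified at $q$ and absolutely irreducible.
\item For each newform $h\neq f$ over $\bar\Q_p$ of level dividing $N$, the element $P(\mathrm{tr}(\sigma))$. Here $\sigma$ has different traces on $T$ and on the representation attached to $h\otimes\chi$, and $P\in\Z_p[X]$ is the minimal polynomial of the second trace.
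\end{itemize}
Then $\pi(t)$ is non-zero and independent of $\ell$. The traces generate a reduced subring of $\T$, so in each local factor $t$ is either zero or a unit. By construction, a factor other than $\pi$ in which $t$ is a unit belongs to a newform $g$ of level $N\ell$, and hence is a field.

For $q\,\|\,N\ell$, the sign $a_q(g)=\pm1$ is determined by $\m$. So $g$ and $f$ have the same Atkin--Lehner signs at all $q\mid N$, and $a_\ell(g)=w$. As $\chi(\ell)=1$, the root number of $g\otimes\chi$ is $-w$ times that of $f\otimes\chi$, which gives $-1$.
\end{proof}

\begin{prop}\label{modular}
There is an integer $e\geq v_p(\pi(t))$, independent of $\ell$, with the following properties.
\begin{enumerate}
\item Let $n\geq e$, and let $\gamma\in H^1(G_{S\ell},\g_{n+e})$ be a class of order $p^{n+e}$ which is trivial at $p$. There are a surjection $\T\to(\Z/p^n\Z)[\epsilon]$ lifting $\pi$ and a $\T[G_\Q]$-linear embedding $\tW_n\to\cW$ sending $\epsilon x$ to $x$ for all $x\in W_n$.
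\item For every $n\geq1$, the order of $\cW[I^2,p^n]$ is at most $p^{4n+4e}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\Sigma\supset S$, let $\cD^\Sigma\subset H^1(G_\Sigma,\g\otimes\Q_p/\Z_p)$ be the group of classes whose associated deformation is flat at $p$. The group $\cD^S$ is dual to the cotangent module at $T$ of the universal flat deformation ring with fixed determinant and ramification in $S$. It is finite by the theorems of Wiles, Taylor--Wiles and Diamond \cite{wil95,tw95,dia96}.

The quotient $\cD^{S\ell}/\cD^S$ embeds in the invariants of Frobenius at $\ell$ on $\g(-1)\otimes\Q_p/\Z_p$. The eigenvalues of Frobenius on $\g(-1)$ are $\alpha^{-2}$, $\ell^{-1}$ and $\alpha^2\ell^{-2}$. So this quotient is cyclic of order at most $p^\nu$.

Let $\Phi=(I/I^2)^\vee$ be the group of $\Z_p$-linear derivations $\T\to\Q_p/\Z_p$ over $\pi$. The Fitting ideal of $I$ is contained in $\Ann_\T I$, so Lemma \ref{ribet} gives $|\Phi|\geq p^\nu$. Specializing $\cT$ along derivations gives a homomorphism
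\[
\Phi\to\cD^{S\ell}.
\]
We claim that its kernel has bounded order. The algebra $\T$ is generated by the traces and by the $U_q$ for $q\mid N\ell$ \cite[Lemma 4.1]{ddt}. A derivation in the kernel kills the traces. It also kills $U_\ell$, because $U_\ell$ is a root, simple modulo $\m$, of the characteristic polynomial of a Frobenius element at $\ell$. For $q^2\mid N$ we have $U_q=0$. For $q\,\|\,N$, Lemma \ref{test} gives $t(U_q^2-1)=0$, whence
\begin{equation}\label{Uq}
\pi(t)\,\partial(U_q)=0\qquad\text{for every }\partial\in\Phi .
\end{equation}
This proves the claim. Since $|\cD^{S\ell}|\leq p^\nu|\cD^S|$, the cokernel has bounded order as well.

Choose $e\geq\max(1,v_p(\pi(t)))$ such that the kernel, the cokernel and $\cD^S$ have order at most $p^e$ for every $\ell$. Then $|\Phi[p^n]|\leq p^{n+2e}$, and (2) follows from \eqref{multone}.

In (1), the class $\gamma$ lies in $\cD^{S\ell}$. So $p^e\gamma$, which is the class of $\gamma$ modulo $p^n$, is the image of some $\partial\in\Phi$. The derivation $p^n\partial$ lies in the kernel, and by \eqref{Uq} it kills $U_q$ for $q\,\|\,N$. Hence it is zero, and $\partial$ has order exactly $p^n$.

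Thus $\partial$ defines a surjection $\T\to(\Z/p^n\Z)[\epsilon]$ whose kernel $\mathfrak a$ satisfies $\cT/\mathfrak a\cT\simeq\tW_n$. The ring $\T/\mathfrak a$ is isomorphic to its Pontryagin dual as a module over itself, so $\cW[\mathfrak a]\simeq\tW_n$ by \eqref{multone}. This isomorphism sends $\cW[I,p^n]=W_n$ onto $\epsilon W_n$. The Galois automorphisms of $W_n$ are scalars, so we can normalize it as stated.
\end{proof}

\subsection{From Selmer classes to points}\label{points}

All our rational points come from the following consequence of known results.

\begin{thm}\label{converse}
Let $g$ be a newform of weight two on $\Gamma_0(M)$, where $p\nmid M$ and some prime divides $M$ exactly. Let $A_g$ be its abelian variety, and let $V_g$ be the component of $V_p(A_g)$ at a prime above $p$ of its Hecke field. Assume that $g$ has root number $-1$, and that the residual representation of $V_g$ is a scalar extension of $W_1$. Then $H^1_f(\Q,V_g)$ has odd dimension. If this dimension is one, then $A_g(\Q)$ is infinite.
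\end{thm}

\begin{proof}
The first assertion is \cite[Theorem B]{nek13}. For the second we use the following special case of Sweeting's converse theorem \cite[Corollary C]{swe}.
\begin{quote}
Let $M$ be as above and let $p>3$. Assume that the image of $G_\Q$ on a lattice in $V_g$ contains a conjugate of $\SL_2(\Z_p)$. Let $K'$ be an imaginary quadratic field in which all primes dividing $Mp$ split. If $H^1_f(K',V_g)$ has dimension one, then $L'(g/K',1)\neq0$ and $A_g(K')$ has rank $\dim A_g$.
\end{quote}
(For ordinary $p$, see also \cite{bcs}.) By \cite{bfh90} we can choose $K'$ so that the twist of $g$ by $K'$ has non-zero central value. The Selmer and Mordell--Weil groups of that twist are then finite \cite[\S 14]{kat04}. So it only remains to check the condition on the image $\Gamma$ of $G_\Q$.

Let $R$ be the $\Z_p$-algebra generated by the traces of $\Gamma$, and let $\mathfrak n$ be its maximal ideal. As $W_1$ is absolutely irreducible, we may assume that $\Gamma\subset\GL_2(R)$. Let $\Gamma_1\subset\Gamma$ be the kernel of reduction modulo $\mathfrak n$. Its projection to $\g_1\otimes\mathfrak n/\mathfrak n^2$ has the form $\g_1\otimes U$ for a subspace $U\subset\mathfrak n/\mathfrak n^2$.

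If $U$ were a proper subspace, then $\Gamma_1$ would become scalar over a quotient ring of $R$ of order $p^2$. This quotient cannot be $\Z/p^2\Z$, where the $p$-th power of a lift of a transvection is not scalar. It cannot be $\F_p[\epsilon]$ either: the determinant is cyclotomic, so by Lemma \ref{group}(1) the deformation would be trivial, and its traces would lie in $\F_p$. Hence $U=\mathfrak n/\mathfrak n^2$. Taking iterated commutators and using $[\g_1,\g_1]=\g_1$, we obtain $\Gamma\supset\SL_2(R)$.
\end{proof}

\subsubsection{} Let $\cP=(J^\chi(\Q)\otimes\Q_p/\Z_p)_\m\subset\cS$ be the subgroup of classes coming from points, and set
\[
\cQ=\cS/\Delta .
\]
We have $V_p(\cS)=H^1_f(\Q,\cT[1/p])$, and the component of this space at $\pi$ is $V_p(\Delta)$. Hence $\cQ[I]$ is finite.

\begin{prop}\label{criterion}
Assume that $\cQ[I]$ has a cyclic subgroup of index at most $p^\beta$. Then $p^{2\beta+e}\cQ[I,p^\nu]$ is contained in the image of $\cP$.
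\end{prop}

\begin{proof}
Let $Y=\cQ^\vee$, a finitely generated $\T$-module. The group $Y/IY$ is abstractly isomorphic to $\cQ[I]$, so there is $y\in Y$ such that $Y/(IY+\T y)$ has order at most $p^\beta$. The Fitting ideal of $Y/\T y$ then contains an element $s$ with $\pi(s)=p^\beta$, and we have $sY\subset\T y$.

Let $\cG$ be the set of local factors of $\T[1/p]$, other than $\pi$, in which $st\neq0$. By Lemma \ref{test}, each of them is a field attached to a newform $g$, and we denote it by the same letter. The component $Y_g$ of $Y[1/p]$ is dual to $H^1_f(\Q,V_g\otimes\chi)$, and it is spanned by $y$. Apply Theorem \ref{converse} to $g\otimes\chi$. It shows that $y$ is a basis of $Y_g$, and that $H^1_f(\Q,V_g\otimes\chi)$ is spanned by points.

Let $Y_0=\ker(Y\to\prod_{g\in\cG}Y_g)$. The annihilator of $Y_0$ in $\cQ$ is the image of $\bigoplus_{g\in\cG}H^1_f(\Q,V_g\otimes\chi)$, so it lies in the image of $\cP$. It therefore suffices to show that $\pi(s^2t)u$ annihilates $Y_0$ for every $u\in\cQ[I,p^\nu]$.

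Take $y_0\in Y_0$ and write $sy_0=ay$ with $a\in\T$. Then $a$ vanishes in every factor in $\cG$. So $sta$ vanishes in every factor other than $\pi$, and hence lies in $\Ann_\T I$. By Lemma \ref{ribet}, $p^\nu$ divides $\pi(sta)$. Therefore
\[
y_0\big(\pi(s^2t)u\big)=(s^2ty_0)(u)=\pi(sta)\,y(u)=0 .\qedhere
\]
\end{proof}

\begin{rem}
The proposition does not need an individual newform of level $N\ell$ to be congruent to $f$ modulo a high power of $p$. It uses all the forms in $\cG$ together. This is what allows us to make no hypothesis on the congruences satisfied by $f$.
\end{rem}

\section{Visibility of $\Sh(E/\Q)$ in $J_0(N\ell)$}\label{sec-vis}

\subsection{Statement}
We keep the notation of \S\ref{setting}. For an admissible prime $\ell$, let
\[
j_\ell:H^1(\Q,E^\chi)[p^\infty]\to H^1(\Q,J_0(N\ell)^\chi)
\]
be the map induced by $\delta_1+\theta_\ell\delta_\ell$, with $\theta_\ell$ as in Lemma \ref{ribet}. Let $\Sh_{\rm div}$ be the maximal divisible subgroup of $\Sh(E^\chi/\Q)[p^\infty]$.

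\begin{thm}\label{mainthm}
Let $c\in\Sh(E^\chi/\Q)[p^\infty]$ and $c'\in\Sh_{\rm div}$. There is a Chebotarev set of admissible primes $\ell$ for which the kernel of $j_\ell$ contains $c'$ and an element of $c+\Sh_{\rm div}$.
\end{thm}

\subsection{Proof of Theorem \ref{mainthm}}

\subsubsection{Reformulation}
Let $H=T_p(\Delta)\subset H^1(\Q,T)$. It is free of rank $r$, and $H/p^nH=\Delta[p^n]$. Choose $k\geq1$ and a basis $z_1,\dots,z_r$ of $H$ with the following two properties. The class $c$ is the image of a class $\xi$ in the usual $p^k$-Selmer group of $E^\chi$, and $c'$ is the image of a multiple of $z_1\bmod p^k$. If $r=0$, put $z_1=0$. The group $\cP$ dies in $H^1(\Q,J^\chi)$, so it suffices to arrange that, inside $\cS$,
\begin{equation}\label{goal}
\xi\in\cP+\Delta\qquad\text{and}\qquad (z_1\bmod p^k)\in\cP .
\end{equation}
Let $p^h$ kill the finite groups $H^1(\Q_q,T)$ for $q\in S\smallsetminus\{p\}$. Fix an integer $n\geq\max(h,e)$; its size will be specified in \S\ref{end}. We also write $z_i$ for the image of $z_i$ in $\cH=\Sel^S(W_n)$.

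\subsubsection{Choice of $\ell$}
The class $\xi$ comes from a point at every place. So it is locally liftable for the sequence
\begin{equation}\label{pseq}
0\to W_n\to W_{n+k}\xrightarrow{\ p^n\ }W_k\to0 .
\end{equation}
Using the pairing attached to this sequence, define $\mu:\Sel_S(W_n)\to\Z/p^n\Z$ by $\CT(\xi,b)=\mu(b)/p^n$.

Suppose that $z\in H$ reduces to a class in $\Sel_S(W_n)$. As $n\geq h$, the class $z$ is itself trivial at the primes of $S\smallsetminus\{p\}$. So its reduction lifts to $\Sel_S(W_{n+k})$, and $\mu(z)=0$ by \S\ref{ct}. We can therefore extend $\mu$ to a homomorphism $\cH\to\Z/p^n\Z$ which vanishes on $H/p^nH$.

Choose $z_i^*:\cH\to\Z/p^n\Z$ with $z_i^*(z_i)=1$ and $z_i^*(z_j)=0$ for $j\neq i$. If $r=0$, set $\lambda=\mu$ and $B=0$. If $r>0$, set
\[
\lambda=\begin{cases}0&\text{if $r$ is odd,}\\ z_r^*&\text{if $r$ is even,}\end{cases}
\qquad\qquad
B=\mu\wedge z_1^*+\sum_{1\leq i<r/2}z_{2i}^*\wedge z_{2i+1}^* .
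\]
In all cases we have
\begin{equation}\label{cancel}
\lambda(z_1)=0\qquad\text{and}\qquad B(z_1,b)+\mu(b)=0\quad\text{for all }b\in\ker\lambda .
\end{equation}

Since $w=(-1)^r$, Proposition \ref{choice} applies to these data, with $m=n+k+e$. Let $\ell$ be any prime in the resulting Chebotarev set, and let $\gamma$ be the corresponding class. By Proposition \ref{modular}(1) we may view $\tW_{n+k}$ and $\tW_n=p^k\tW_{n+k}$ as submodules of $\cW$. The ideal $I$ acts on them by multiples of $\epsilon$, and we fix $x\in I$ acting as $\epsilon$.

\begin{lem}\label{divisible}
There is $u\in\Sel^{S\ell}(\tW_{n+k})\subset\cS$ such that $p^nu=\xi$ and $xu=(z_1\bmod p^n)$.
\end{lem}

\begin{proof}
Let $M\subset\tW_{n+k}$ be the sum of $\tW_n$ and $\epsilon W_{n+k}$. These two submodules meet in $\epsilon W_n$, so there is an exact sequence
\[
0\to W_n\to M\to W_n\oplus W_k\to0 .
\]
Its pullbacks to the two summands are \eqref{defseq} and \eqref{pseq}. The classes $(z_1,0)$ and $(0,\xi)$ are locally liftable for $\Sigma=S\ell$. For each of them we compute \eqref{ctformula} with cochains in the corresponding submodule of $M$. For $b\in\Sel_{S\ell}(W_n)$, this gives
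\[
\CT\big((z_1,\xi),b\big)=\big(B(z_1,b)+\mu(b)\big)/p^n .
\]
Such a class $b$ lies in $\ker\lambda$, so the right-hand side is zero by \eqref{cancel}. Hence $(z_1,\xi)$ lifts to a class $u\in\Sel^{S\ell}(M)$. Multiplication by $x$ and by $p^n$ on $M$ are the projections to $W_n\subset W$ and to $W_k\subset W$, so $u$ has the required properties.
\end{proof}

\begin{lem}\label{cyclic}
The group $\cQ[I,p^n]$ has a cyclic subgroup of index at most $p^\beta$, where $\beta$ depends only on $E$, $p$ and $\chi$.
\end{lem}

\begin{proof}
It suffices to find a filtration in which one graded piece is cyclic and the others have bounded total order.

As $\Delta$ is divisible, $\cQ[I,p^n]=U'/\Delta[p^n]$, where $U'$ is the group of $v\in\cS[p^n]$ such that $Iv\subset\Delta$. We have $U'\subset\Sel^{S\ell}(\cW[I^2,p^n])$. By Proposition \ref{modular}(2), the module $\cW[I^2,p^n]/\tW_n$ has bounded length. Its constituents are copies of $W_1$, and $H^1(G_{S\ell},W_1)$ has bounded order. So $U=U'\cap\Sel^{S\ell}(\tW_n)$ has bounded index in $U'$.

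Multiplication by $x$ gives an exact sequence
\[
0\to\Sel^{S\ell}(W_n)\to U\to\Delta[p^n]=H/p^nH .
\]
The quotient $\Sel^S(W_n)/\Delta[p^n]$ embeds in the fixed finite group $\Sel^S(W)/\Delta$. So two groups remain to be considered: $xU$, and $C=\Sel^{S\ell}(W_n)/\Sel^S(W_n)$. The latter embeds in $H^1(\Q_\ell,W_n)/H^1_{ur}$.

If $r=0$, then $xU=0$ and $C$ is cyclic, and we are done. Assume that $r>0$.

If $r$ is odd, then $C=0$ by \S\ref{adm}. If $r$ is even, then $\loc_\ell(z_r)$ generates $H^1_{ur}(\Q_\ell,W_n)$ by Proposition \ref{choice}(1), and $p^hz_r\in\Sel_S(W_n)$. By global reciprocity, $\loc_\ell(p^hz_r)$ is orthogonal to $\loc_\ell\Sel^{S\ell}(W_n)$. So $|C|\leq p^h$.

Finally, let $a\in xU$. This class lifts to $\Sel^{S\ell}(\tW_n)$. By Proposition \ref{choice} and \S\ref{ct}, we have $\lambda(a)=0$, and $B(a,b)=0$ for all $b\in\Sel_{S\ell}(W_n)$. Take $b=p^hz_{2i}$ and $b=p^hz_{2i+1}$ for $1\leq i<r/2$. Since $\mu$ vanishes on $H/p^nH$, we find that $p^hz_j^*(a)=0$ for all $j\geq2$; when $r$ is even, the case $j=r$ comes from $\lambda(a)=0$. Hence $xU\subset\Z z_1+\Delta[p^h]$, and $xU$ has a cyclic subgroup of index at most $p^{hr}$.
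\end{proof}

\subsubsection{End of the proof}\label{end}
Since $\beta$ does not depend on $n$ or $\ell$, we may take $n\geq k+2\beta+e$ from the start. Write $\cQ[I]\simeq\bigoplus_i\Z/p^{n_i}\Z$ with $n_1\geq n_2\geq\cdots$. Lemma \ref{cyclic} says that $\sum_{i\geq2}\min(n_i,n)\leq\beta$. As $n>\beta$, it follows that $\sum_{i\geq2}n_i\leq\beta$. So Proposition \ref{criterion} applies.

The class $u$ of Lemma \ref{divisible} satisfies $Iu\subset\Delta$, and it is killed by $p^{n+k}$, which divides $p^{\nu(\ell)}$. Its image in $\cQ$ therefore lies in $\cQ[I,p^{\nu(\ell)}]$. Hence
\[
p^{n-k}u\in\cP+\Delta .
\]
Multiplying by $p^k$ gives $\xi\in\cP+\Delta$. Multiplying instead by $x$, which kills $\Delta$ and preserves $\cP$, gives $(z_1\bmod p^k)\in\cP$. This proves \eqref{goal}, and with it Theorem \ref{mainthm}. \qed

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}

\subsubsection{Embeddings}\label{embed}
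Let $\Pi$ be a finite set of suitable primes, and let $\ell_1,\dots,\ell_d$ be distinct primes not dividing $N$. For integers $b_1,\dots,b_d$, consider the map
\[
\iota=\prod_{i=1}^d(\delta_1+b_i\delta_{\ell_i}):E\to J_0(N\ell_1\cdots\ell_d).
\]
Degeneracy maps at different primes commute, so $\iota$ factors through $\delta_1+b_i\delta_{\ell_i}:E\to J_0(N\ell_i)$ for every $i$.

We claim that $\iota$ can be made an embedding while each $b_i$ is prescribed modulo any given powers of the primes in $\Pi$. Suppose inductively that $E$ is embedded in $J_0(M)$, where $M=N\ell_1\cdots\ell_{i-1}$. Let $C$ be the intersection of $E$ with the Shimura subgroup. Its order is prime to every $p\in\Pi$, since $E[p]$ is absolutely irreducible. So we can choose $b_i$ divisible by $|C|$ and satisfying the prescribed congruences. By \S\ref{ihara}, a point $P\in E$ killed by $\delta_1+b_i\delta_{\ell_i}$ lies in $C$ and satisfies $b_iP=-P$. So $P=0$, which proves the claim.

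\subsubsection{Proof of Theorem \ref{thmA}}
Take $\chi=1$, and let $\Pi$ be the set of primes dividing the order of $c$. We first check that Chebotarev sets attached to the different $p\in\Pi$ meet in a set of positive density.

Let $F_p\supset\Q(E[p^{m_p}])$ be the field defining the set attached to $p$, and let $\Gamma_p=\Gal(F_p/\Q(\mu_{p^{m_p}}))$. This group is an extension of $\SL_2(\Z/p^{m_p}\Z)$ by a $p$-group whose graded pieces have no coinvariants. So $\Gamma_p$ is perfect, and its only simple quotient is $\mathrm{PSL}_2(\F_p)$. The closed commutator subgroup of $G_\Q$ therefore surjects onto each $\Gamma_p$, and onto $\prod_p\Gamma_p$ by Goursat's lemma. The fields $\Q(\mu_{p^{m_p}})$ are linearly disjoint, so the fields $F_p$ are too. This gives the assertion.

Write $c=\sum_{p\in\Pi}c_p$, with $c_p$ of $p$-power order. By Theorem \ref{mainthm}, for all $\ell_1$ in a set of positive density the following holds: for every $p\in\Pi$, the $p$-primary map $j_{\ell_1}$ kills $c_p+c_p'$, for some $c_p'$ in the maximal divisible subgroup of $\Sh(E/\Q)[p^\infty]$.

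Under the hypothesis of (1), all the $c_p'$ are zero. Apply \S\ref{embed} with $d=1$, taking $b_1$ close enough to $\theta_{\ell_1}\in\Z_p$ for every $p\in\Pi$. The resulting embedding kills $c$.

In general, a second application of Theorem \ref{mainthm} gives infinitely many $\ell_2\neq\ell_1$ such that $j_{\ell_2}$ kills $c_p'$ for every $p\in\Pi$. Then \S\ref{embed}, with $d=2$, gives an embedding into $J_0(N\ell_1\ell_2)$ which kills all the classes $c_p+c_p'$ and $c_p'$. So it kills $c$. \qed

\subsubsection{Proof of Theorem \ref{thmB}}
As $p$ is odd, restriction identifies $\Sh(E/K)[p^\infty]$ with $\bigoplus_\chi\Sh(E^\chi/\Q)[p^\infty]$, where $\chi$ runs over the characters of $\Gal(K/\Q)$. Fix $\chi$, and write $\Sh(E^\chi/\Q)[p^\infty]=\Sh_{\rm div}\oplus C$ with $C$ finite. Let $d'$ be the minimal number of generators of $C$, and let $d''$ be the corank of $\Sh_{\rm div}$. Then $d'+d''=\dim\Sh(E^\chi/\Q)[p]$.

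Apply Theorem \ref{mainthm} to $d'$ generators of $C$. We obtain $d'$ primes $\ell$, and for each of them a class killed by $j_\ell$. These classes generate a finite group $C'$ which surjects onto $\Sh(E^\chi/\Q)[p^\infty]/\Sh_{\rm div}$. For $k'$ large, we thus have
\[
\Sh(E^\chi/\Q)[p^k]\subset C'+\Sh_{\rm div}[p^{k'}].
\]
Apply Theorem \ref{mainthm} again, now to $d''$ generators of $\Sh_{\rm div}[p^{k'}]$.

Doing this for every $\chi$ produces $d$ primes, which we may take to be distinct. By \S\ref{embed}, with each $b_i$ close enough to $\theta_{\ell_i}$, there is an embedding $\iota:E\to J_0(N\ell_1\cdots\ell_d)$ whose twist by $\chi$ kills $\Sh(E^\chi/\Q)[p^k]$ for every $\chi$. Hence $\iota$ kills $\Sh(E/K)[p^k]$. \qed

\subsection{Example}\label{example}
Consider the optimal curve 307010b1, studied in \cite[\S 4.3]{tam}. As recorded there, it has analytic rank zero, the group $\Sh(E/\Q)[13^\infty]$ has order $169$, the prime $13$ is suitable, and $13$ does not divide the modular degree. So no class of order $13$ is visible in $J_0(N)$. By Theorem \ref{thmA}(1), each of them is visible in $J_0(N\ell)$ for a set of primes $\ell$ of positive density. Thus one auxiliary prime is both necessary and sufficient for these classes.

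\end{document}
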